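\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}{\smallsetminus}
\newcommand{\fp}{\mathop{\ast}\nolimits}

\title{The optimal spinning constant for free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
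Clay--Mangahas--Margalit proved that an $L$-spinning family of subgroups generates a free product when $L$ is large. Under the strong projection axioms with constant $\theta$, Bestvina--Dickmann--Domat--Kwak--Patel--Stark showed that $L>107\theta$ is enough. We prove that the optimal constant is $3\theta$. Under the original projection axioms we place the optimal constant between $7\theta$ and $11\theta$. We deduce that the Dahmani--Guirardel--Osin theorem on very rotating families in $\delta$-hyperbolic spaces holds for every separation greater than $10\delta$.
\end{abstract}

\section{Introduction}

If a group acts on a tree with trivial edge stabilizers and is generated by its vertex stabilizers, then it is a free product of some of them. Dahmani--Guirardel--Osin \cite{DGO}, developing ideas of Gromov, found a version of this fact for rotating families on hyperbolic spaces. Clay--Mangahas--Margalit \cite{CMM} found one for spinning families on projection complexes. Both theorems require a parameter to be large, and this paper asks how large it has to be. Our starting point is the following explicit bound.

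\begin{thm}[{\cite[Theorem 4.6 and Proposition 6.1]{BDDKPS}}]\label{thm:old}
Let $G$ preserve projection data satisfying the strong projection axioms with constant $\theta$, and let $K\ge3\theta$. If $\{G_c\}$ is an $L$-spinning family with $L>33K+8\theta$, then the $G_c$ generate the free product of a subfamily. Each element of this group lies in some $G_c$ or is loxodromic on the projection complex $\cP_K$.
\end{thm}

Here is the terminology. \emph{Projection data} on a nonempty set $\cY$ consist of a function $d_c\colon(\cY\sm\{c\})^2\to[0,\infty]$ for each $c\in\cY$, which is symmetric and satisfies the triangle inequality. Usually $d_c(x,y)=\diam(\pi_c(x)\cup\pi_c(y))$ for a projection $\pi_c$ to a metric space attached to $c$. Given $\theta\ge0$, put
\[
I(x,y)=\{c\ne x,y\mid d_c(x,y)>\theta\},
\]
and say that the points of $I(x,y)$ are \emph{between} $x$ and $y$. The \emph{projection axioms} of Bestvina--Bromberg--Fujiwara \cite{BBF} are:
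\begin{enumerate}
\item[(P1)] $d_c(x,x)\le\theta$;
\item[(P2)] if $c\in I(x,y)$, then $d_x(c,y)\le\theta$;
\item[(P3)] every set $I(x,y)$ is finite.
\end{enumerate}
The \emph{strong projection axioms} of Bestvina--Bromberg--Fujiwara--Sisto \cite[Section 2]{BBFS} are (P1), (P3) and
\begin{enumerate}
\item[(P2+)] if $c\in I(x,y)$, then $d_x(c,w)=d_x(y,w)$ for all $w\ne x$.
\end{enumerate}
They imply (P2). The \emph{projection complex} $\cP_K$ is the graph on $\cY$ in which $x$ and $y$ are adjacent if $d_c(x,y)\le K$ for all $c\ne x,y$.

A group $G$ acting on $\cY$ \emph{preserves the data} if $d_{gc}(gx,gy)=d_c(x,y)$ for all $g\in G$. A family of subgroups $\{G_c\}_{c\in\cY}$ is \emph{$L$-spinning} if $G_c$ fixes $c$, if $G_{gc}=gG_cg^{-1}$ for all $g\in G$, and if
\[
d_c(x,gx)>L\qquad\text{for all }x\ne c\text{ and all }g\in G_c\sm\{1\}.
\]
We use a strict inequality, as in the introduction of \cite{BDDKPS}. Throughout, $N$ denotes the subgroup generated by all the $G_c$.

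At best, Theorem~\ref{thm:old} applies when $L>107\theta$. Our main result gives the exact threshold.

\begin{thm}\label{thm:main}
Let $G$ preserve projection data satisfying the strong projection axioms with constant $\theta$, and let $\{G_c\}$ be an $L$-spinning family.
\begin{enumerate}[(1)]
\item If $L\ge3\theta$, then $N=\fp_{c\in\cO}G_c$ for a set $\cO$ of representatives of the $N$-orbits in $\cY$.
\item If $K\ge2\theta$ and $L\ge K+\theta$, then each element of $N$ lies in some $G_c$ or is loxodromic on $\cP_K$.
\end{enumerate}
For $\theta>0$ both bounds on $L$ are optimal. For every $L<3\theta$ there is an $L$-spinning family of groups of order two for which $N$ is one-ended. For every $K\in\{2\theta,3\theta,4\theta,\dots\}$ and $L<K+\theta$ there is an $L$-spinning family for which the conclusion of \textup{(2)} fails.
\end{thm}

Data satisfying the original axioms can be perturbed by $2\theta$ so as to satisfy the strong axioms with constant $11\theta$ \cite[Theorem 4.1]{BBFS}. By this route Theorem~\ref{thm:old} gives a free product when $L>1179\theta$, and Theorem~\ref{thm:main} gives one when $L\ge35\theta$. A direct argument does better.

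\begin{thm}\label{thm:weak}
Let $G$ preserve projection data satisfying \textup{(P1), (P2)} and \textup{(P3)}, and let $\{G_c\}$ be an $11\theta$-spinning family. Then $N=\fp_{c\in\cO}G_c$ for a set $\cO$ of representatives of the $N$-orbits in $\cY$. This statement is false if $11$ is replaced by a number less than $7$.
\end{thm}

We have not determined the optimal constant in Theorem~\ref{thm:weak}.

As in \cite{BDDKPS}, a theorem on spinning families yields one on rotating families. In a metric space $X$, write $(x|y)_c=\frac12\bigl(d(x,c)+d(y,c)-d(x,y)\bigr)$. We call $X$ \emph{$\delta$-hyperbolic} if
\begin{equation}\label{eq:hyp}
(x|z)_c\ge\min\{(x|y)_c,(y|z)_c\}-\delta\qquad\text{for all }c,x,y,z\in X.
\end{equation}
The space need not be geodesic. A geodesic space whose triangles are $\delta$-thin in the sense of \cite{BDDKPS} satisfies \eqref{eq:hyp} with the same $\delta$. If $G$ acts on $X$ by isometries, a \emph{rotating family} consists of a nonempty $G$-invariant set $C\subset X$ and subgroups $G_c$ fixing $c\in C$, with $G_{gc}=gG_cg^{-1}$. It is \emph{$\rho$-separated} if distinct points of $C$ are at least $\rho$ apart. For $\kappa\ge0$ we call it \emph{$\kappa$-rotating} if
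\[
(x|gx)_c\le\kappa\qquad\text{for all distinct }c,x\in C\text{ and all }g\in G_c\sm\{1\}.
\]
In the terminology of \cite{BDDKPS}, very rotating families are $0$-rotating and fairly rotating families are $1$-rotating.

\begin{thm}\label{thm:rot}
Let $\{G_c\}_{c\in C}$ be a $\rho$-separated, $\kappa$-rotating family on a $\delta$-hyperbolic metric space $X$, and suppose that
\[
\rho>2\kappa+10\delta.
\]
Then $N=\fp_{c\in\cO}G_c$ for a set $\cO$ of representatives of the $N$-orbits in $C$, and each element of $N$ lies in some $G_c$ or is loxodromic on $X$. The coefficient $2$ cannot be lowered, whatever the coefficient of $\delta$. The coefficient $10$ cannot be lowered below $2\log_25>4.6$.
\end{thm}

For comparison, \cite[Theorem 5.3]{DGO} treats very rotating families with $\rho\ge200\delta$, and \cite[Theorem 5.1]{BDDKPS} treats fairly rotating families with $\delta\ge1$ and $\rho\ge2\delta\log_2\delta+38\delta$. The latter bound can be reduced to $38\delta$ by rescaling the metric.

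We now describe the proof of Theorem~\ref{thm:main}. We use windmills, as do \cite{DGO,CMM}, and we study each enlargement of a windmill through a tree, as in \cite{BDDKPS}. In \cite{CMM,BDDKPS} a windmill grows by a neighborhood in $\cP_K$, and controlling that growth costs many multiples of $K$. Our windmills grow by one orbit at a time. Each point $u$ that might be added later carries a marked point $p(u)$ of the windmill, and the whole windmill projects within $\theta$ of $p(u)$. This property passes to the next windmill with no loss.

We do not try to exhaust $\cY$ in this way. Instead, a choice of generators in the style of Nielsen lets us reach any subgroup generated by finitely many $G_c$. This yields a Greendlinger lemma: there are large projections between any two points of an $N$-orbit. Lemmas of this kind, with other constants, appear in \cite{DGO}, \cite{Dah} and \cite[Proposition 3.2]{CM}. Ours implies that two given points have the same projection to all but boundedly many points of each orbit. We then obtain a derivation from $N$ to a free module, by an argument suggested by N\"obeling's theorem \cite{Nob} and its nonabelian version due to Zastrow and Eda \cite{Zas,Eda}. The almost stability theorem of Dicks--Dunwoody \cite{DD89} turns this derivation into a tree.

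\subsection*{Outline}
Section~\ref{sec:prelim} collects the facts we need about lines and trees. Section~\ref{sec:finite} treats finitely many spinning subgroups, and Section~\ref{sec:free} proves Theorem~\ref{thm:main}(1). The free product decompositions in Theorems~\ref{thm:weak} and~\ref{thm:rot} are obtained in Sections~\ref{sec:weak} and~\ref{sec:rot}. Section~\ref{sec:lox} deals with loxodromic elements, and Section~\ref{sec:ex} contains the examples that give the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lines and directions}

By (P1), if $c\in I(x,y)$ then $x\ne y$. We will also use that if $d_c(x,y)>2\theta$, then for every $u\ne c$ the point $c$ lies in $I(u,x)\cup I(u,y)$.

\begin{defn}
A \emph{line} is a sequence $(x_i)$ of distinct points of $\cY$, indexed by an interval of $\Z$, such that $x_j\in I(x_i,x_k)$ whenever $i<j<k$. An element $h\in G$ \emph{translates a line} if $(h^ix)_{i\in\Z}$ is a line for some $x$.

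For $x,y\ne c$ write $x\equiv_cy$ if $d_c(x,\cdot)=d_c(y,\cdot)$. The equivalence classes $[x]_c$ are the \emph{directions} at $c$.
\end{defn}

If $x\equiv_cy$, then $d_c(x,y)\le\theta$. Axiom (P2+) says that $c\in I(x,y)$ implies $c\equiv_xy$. The next lemma is a variant of the local-to-global principle in \cite[Section 2]{BBFS}.

\begin{lemma}\label{lem:line}
Assume the strong projection axioms.
\begin{enumerate}[(a)]
\item Suppose that consecutive terms of a sequence $(x_i)$ are distinct and that each interior term is between its two neighbors. Then $(x_i)$ is a line. Moreover, $x_j\equiv_{x_i}x_{i+1}$ for $j>i$ and $x_j\equiv_{x_i}x_{i-1}$ for $j<i$. Hence $d_{x_j}(x_i,x_k)$ is the same for all $i<j<k$; we call it the \emph{angle} at $x_j$.
\item Inserting a point of $I(x_i,x_{i+1})$ after $x_i$ in a line gives a line, and does not change the angles at the old terms.
\item Any two distinct points are the ends of a finite line with $I(x_i,x_{i+1})=\emptyset$ for all $i$.
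\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on $j-i\ge1$ that $x_j\ne x_i$ and $x_j\equiv_{x_i}x_{i+1}$. If $j\ge i+2$, then $x_j\equiv_{x_{i+1}}x_{i+2}$ by induction. So $x_{i+1}\in I(x_i,x_j)$, and (P2+) applies. Together with the symmetric statement this proves (a). For (b), the new point $w$ satisfies $w\equiv_{x_i}x_{i+1}$ and $w\equiv_{x_{i+1}}x_i$, so (a) applies. For (c), insert points repeatedly; the process stops by (P3).
\end{proof}

\subsection{Trees}

All actions on trees are without inversions. We use Bass--Serre theory in the following form (see \cite[Theorem 1.1]{BDDKPS}). If a group acts on a tree with trivial edge stabilizers and is generated by the vertex stabilizers, then it is the free product of the stabilizers of a suitable set of representatives of the vertex orbits.

Suppose that the edges of a tree are directed, that each vertex has at most one outgoing edge, and that no directed path continues forever. Then exactly one vertex has no outgoing edge, and all edges point toward it. We call this vertex the \emph{sink}.

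Finally, we need the following consequence of the almost stability theorem \cite[Theorem III.8.5]{DD89}.

\begin{thm}[{Dicks--Dunwoody \cite[Example 5.3 and Corollary 5.6]{DD07}}]\label{thm:DD}
Let $\Gamma$ be a group, let $M$ be a free submodule of an $\F_2\Gamma$-module, and let $v+M$ be a $\Gamma$-invariant coset of $M$. Then the $\Gamma$-set $v+M$ is the vertex set of a tree on which $\Gamma$ acts.
\end{thm}

\section{Windmills built from finitely many spinning subgroups}\label{sec:finite}

In this section and the next, the strong projection axioms hold and $\{G_c\}$ is $L$-spinning with $L\ge3\theta$. We will show that distinct points of an $N$-orbit are far apart in the following sense.

\begin{defn}
Points $x,y\in\cY$ are \emph{far apart} if there is a line $x,w,y$ with angle greater than $L$, or a line $x,w,w',y$ with both angles greater than $L-\theta$.
\end{defn}

In either case $d_w(x,y)>L-\theta\ge2\theta$.

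\subsection{Windmills}

Fix a base point $o\in\cY$.

\begin{defn}
Let $H\le G$, let $W$ and $A$ be disjoint $H$-invariant subsets of $\cY$ with $o\in W$, and let $p\colon A\to W$ be $H$-equivariant. For $u,v\in A$ write $u\prec v$ if $u\in I(p(u),v)$. We call $(H,W,A,p)$ a \emph{windmill} if the following hold.
\begin{enumerate}
\item[(W1)] $d_u(p(u),y)\le\theta$ for all $u\in A$ and $y\in W$.
\item[(W2)] If $u\prec v$, then $u\equiv_vp(v)$. There is no infinite sequence $v_0\succ v_1\succ\cdots$.
\item[(W3)] If $x\in Ho$, $u\in A$ and $x\not\equiv_up(u)$, then $d_w(x,u)>L-\theta$ for some $w\ne x,u$.
\end{enumerate}
\end{defn}

The points of $A$ are the candidates for enlarging $W$. Nothing is required of points outside $W\cup A$.

\begin{lemma}\label{lem:start}
If $H$ fixes $o$ and $A\subset\cY\sm\{o\}$ is $H$-invariant, then $(H,\{o\},A,p)$ is a windmill, where $p$ is the constant map.
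\end{lemma}

\begin{proof}
Condition (W1) is (P1), condition (W3) is vacuous, and the first part of (W2) is (P2+). In a sequence $v_0\succ v_1\succ\cdots$ we have $v_{i+1}\equiv_{v_i}o$. So $v_0,\dots,v_n,o$ is a line for every $n$, contrary to (P3).
\end{proof}

\begin{prop}\label{prop:step}
Let $(H,W,A,p)$ be a windmill and let $z\in A$ be $\prec$-minimal. Suppose that $z$ and $hz$ are far apart for all $h\in H\sm\{1\}$. Put $H'=\la H,G_z\ra$ and $W'=H'(W\cup\{z\})$, and let $A'\subset A\sm W'$ be $H'$-invariant. Then:
\begin{enumerate}[(a)]
\item $H'=H*G_z$, and each element of $H'$ that is not conjugate into a factor translates a line;
\item $o$ and $ho$ are far apart for all $h\in H'\sm H$;
\item $(H',W',A',p')$ is a windmill for a suitable map $p'$.
\end{enumerate}
\end{prop}

\begin{proof}
The abstract free product $H*G_z$ acts on $\cY$. Let $T$ be its Bass--Serre tree. We call the vertices $gH$ \emph{blocks} and the vertices $gG_z$ \emph{hinges}. To a hinge $t=gG_z$ we associate the point $z_t=gz$. To a block $b=gH$ we associate the set $V_b=g(W\cup Hz)$, the map $p_b=gpg^{-1}$ defined on $gA$, and the corresponding relation $\prec_b$. Note that $gA$ contains $A'$ and that $W'=\bigcup_bV_b$. If $t$ is adjacent to $b$, then $z_t\in V_b\cap gA$. By hypothesis, distinct hinges adjacent to the same block give points that are far apart, and in particular distinct.

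All points of $Hz$ are $\prec$-minimal. Together with (W1), this gives for $b=gH$
\begin{equation}\label{eq:radius}
d_u(p_b(u),y)\le\theta\qquad\text{for all }u\in gA\text{ and }y\in V_b\sm\{u\}.
\end{equation}
If $b\ne b'$ are adjacent to a hinge $t$, then a nontrivial element of $G_{z_t}$ takes $p_b(z_t)$ to $p_{b'}(z_t)$. Therefore
\begin{equation}\label{eq:spin}
d_{z_t}\bigl(p_b(z_t),p_{b'}(z_t)\bigr)>L.
\end{equation}
As $L-2\theta\ge\theta$, the point $z_t$ is between every point of $V_b\sm\{z_t\}$ and every point of $V_{b'}\sm\{z_t\}$. Consider a reduced path $b_0,t_1,b_1,\dots,t_r,b_r$ in $T$ with $r\ge1$, and abbreviate $z_{t_i}$ to $z_i$. By Lemma~\ref{lem:line},
\begin{equation}\label{eq:path}
x,z_1,\dots,z_r,y\ \text{ is a line for all }x\in V_{b_0}\sm\{z_1\}\text{ and }y\in V_{b_r}\sm\{z_r\}.
\end{equation}

\medskip\noindent\emph{Proof of (a) and (b).}
Let $h\in(H*G_z)\sm H$, and take the path from $b_0=H$ to $b_r=hH$. Then $o,z_1,\dots,z_r,ho$ is a line. In particular $ho\ne o$, so $H*G_z\to H'$ is injective. If $h$ is not conjugate into a factor, then the hinges on its axis in $T$ give a line by \eqref{eq:path}. This proves (a).

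Return to the line $o,z_1,\dots,z_r,ho$. If $o\equiv_{z_1}p_{b_0}(z_1)$, then the angle at $z_1$ exceeds $L-\theta$ by \eqref{eq:radius} and \eqref{eq:spin}, and we put $w=z_1$. Otherwise (W3) provides a point $w$ with $d_w(o,z_1)>L-\theta$, which we insert in the line. Choose $w'$ in the same way at the other end. If $w\ne w'$, then $o,w,w',ho$ is a line with both angles greater than $L-\theta$. If $w=w'$, then $r=1$ and nothing was inserted, so the angle at $z_1$ exceeds $L$ by \eqref{eq:spin}. This proves (b).

\medskip\noindent\emph{Definition of $p'$.}
Fix $u\in A'$. Direct an edge $\{t,b\}$ of $T$ toward $b$ if $d_{z_t}(u,p_b(z_t))\le\theta$, and toward $t$ otherwise. If $t\to b$ and $b'$ is another block adjacent to $t$, then \eqref{eq:spin} gives
\begin{equation}\label{eq:away}
d_{z_t}(u,p_{b'}(z_t))>L-\theta\ge2\theta.
\end{equation}
So each hinge has at most one outgoing edge.

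The same is true of blocks. Let $t\ne t'$ be adjacent to $b$, and choose $w$ with $d_w(z_t,z_{t'})>2\theta$. Either $w=u$ or, after exchanging $t$ and $t'$ if necessary, $w\in I(u,z_{t'})$. In both cases $u\equiv_{z_{t'}}w\equiv_{z_{t'}}z_t$. Hence $t'\to b$ by \eqref{eq:radius}.

Now let $b_0\to t_1\to\dots\to t_r\to b_r$ be a directed path with $r\ge1$. By \eqref{eq:radius} and \eqref{eq:away}, the point $z_r$ is between $u$ and every point of $V_{b_{r-1}}\sm\{z_r\}$. Thus
\begin{equation}\label{eq:directed}
x,z_1,\dots,z_r,u\ \text{ is a line for all }x\in V_{b_0}\sm\{z_1\}.
\end{equation}
By (P3), no directed path continues forever. So there is a sink $s(u)$. Put $p'(u)=p_b(u)$ if $s(u)$ is a block $b$, and $p'(u)=z_t$ if $s(u)$ is a hinge $t$. The map $p'\colon A'\to W'$ is $H'$-equivariant.

Say that a block is \emph{near} $u$ if it is equal or adjacent to $s(u)$. If $s(u)$ is a hinge $t$ and $b$ is adjacent to it, then $z_t\prec_bu$, and so $z_t\equiv_up_b(u)$ by (W2). Hence in all cases
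\begin{equation}\label{eq:near}
p'(u)\equiv_up_b(u)\qquad\text{for every block $b$ near }u.
\end{equation}

\medskip\noindent\emph{Verification of (W1).}
Let $y\in W'$, and choose a block $b_0$ with $y\in V_{b_0}$ as close to $s(u)$ as possible. If $b_0$ is near $u$, apply \eqref{eq:radius} and \eqref{eq:near}. Otherwise follow the directed path from $b_0$ to a block $b_r$ near $u$. Since $z_1\in V_{b_1}$, we have $y\ne z_1$. So $y\equiv_uz_r$ by \eqref{eq:directed}. As $z_r\in V_{b_r}$, we again conclude by \eqref{eq:radius} and \eqref{eq:near}.

\medskip\noindent\emph{Verification of (W2).}
Let $\prec'$ be the relation defined by $p'$. Suppose that $u\prec'v$ and that $b$ is near $u$. Then $u\prec_bv$ by \eqref{eq:near}. We claim that $b$ is near $v$.

If not, there is a path $b\to t\to b'$ in the orientation defined by $v$. Consider the edge $\{t,b\}$ in the orientation defined by $u$. Suppose first that it points to $b$. Then $z_t\in I(u,v)$ by \eqref{eq:spin}, so $v\equiv_uz_t$. Now \eqref{eq:radius} gives $d_u(p_b(u),v)\le\theta$, contrary to $u\prec_bv$. Suppose instead that it points to $t$. Since $b$ is near $u$, this forces $s(u)=t$. Then $u\in I(z_t,v)$, so $u\equiv_{z_t}v$. Hence $t\to b'$ also in the orientation defined by $u$, contrary to $s(u)=t$. This proves the claim.

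It follows that $u\equiv_vp_b(v)\equiv_vp'(v)$. Next suppose that $v_0\succ'v_1\succ'\cdots$. By the claim, the sets of blocks near $v_i$ decrease with $i$. Each is either a single block or the set of all blocks adjacent to one hinge, and two distinct hinges have at most one common neighbor. So some block $b$ is near every $v_i$. Then $v_0\succ_bv_1\succ_b\cdots$, which is impossible.

\medskip\noindent\emph{Verification of (W3).}
Let $x=go$ with $g\in H'$, suppose that $x\not\equiv_up'(u)$, and put $b=gH$. If $b$ is near $u$, use \eqref{eq:near} and (W3) for $p_b$. Otherwise there is a directed path $b\to t\to b'$, and $x,z_t,u$ is a line by \eqref{eq:directed}. If $x\equiv_{z_t}p_b(z_t)$, then $w=z_t$ works by \eqref{eq:away}. If not, (W3) for $p_b$ gives a point $w$ with $d_w(x,z_t)>L-\theta$. Inserting it in the line shows that $d_w(x,u)>L-\theta$.
\end{proof}

\subsection{Choosing the generators}

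To reach a given subgroup in finitely many steps, we admit as candidates only those points that belong to a generating set of minimal size.

\begin{prop}\label{prop:finite}
Let $S\subset\cY$ be finite, let $H=\la G_s\mid s\in S\ra$, and let $o\in\cY$.
\begin{enumerate}[(a)]
\item Each element of $H$ lies in some $G_c$ or translates a line.
\item Let $h\in H\sm\{1\}$. If $o\in HS$, assume also that $h\notin G_o$. Then $o$ and $ho$ are far apart.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $m=|S|$, for all base points at once. The case $m=0$ is trivial. We may assume that no set with fewer than $m$ elements gives the same group $H$ and the same set $HS$.

Call $(z_1,\dots,z_m)$ a \emph{generating tuple} if $\la G_{z_1},\dots,G_{z_m}\ra=H$ and $H\{z_1,\dots,z_m\}=HS$. Permutations and $H$-translates of a generating tuple are generating tuples. Given an initial segment $(z_1,\dots,z_j)$ of one, put
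\[
H_j=\la G_{z_1},\dots,G_{z_j}\ra,\qquad W_j=H_j\{o,z_1,\dots,z_j\}.
\]
Let $A_j$ be the set of points $u$ such that $(z_1,\dots,z_j,u)$ is also an initial segment of a generating tuple. If $o\notin HS$, we start with $j=0$. If $o\in HS$, we start with $j=1$ and $z_1=o$.

The set $A_j$ is $H_j$-invariant, and it is nonempty if $j<m$. It misses $H_j\{z_1,\dots,z_j\}$, because such an entry could be deleted from the tuple. It is contained in $HS$, so it also misses $H_jo$ when $o\notin HS$. Thus $A_j\cap W_j=\emptyset$. For any choice of $z_{j+1}\in A_j$, exchanging two entries shows that $A_{j+1}\subset A_j$.

At the start $W_j=\{o\}$, and Lemma~\ref{lem:start} gives a windmill $(H_j,W_j,A_j,p_j)$. Given such a windmill with $j<m$, use (W2) to choose a $\prec$-minimal point $z_{j+1}\in A_j$. Apply the induction hypothesis to the set $\{z_1,\dots,z_j\}$ and the base point $z_{j+1}$. It shows that $z_{j+1}$ and $hz_{j+1}$ are far apart for all $h\in H_j\sm\{1\}$. So Proposition~\ref{prop:step} gives a windmill $(H_{j+1},W_{j+1},A_{j+1},p_{j+1})$.

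In this way we obtain a chain of subgroups that starts with $\{1\}$ or $G_o$ and ends with $H_m=H$. Parts (a) and (b) follow by applying the corresponding parts of Proposition~\ref{prop:step} at each step.
\end{proof}

Each element of $N$ lies in a subgroup generated by finitely many $G_c$, so we have the following.

\begin{corollary}\label{cor:green}
Each element of $N$ lies in some $G_c$ or translates a line. If $x\in\cY$ and $h\in N\sm G_x$, then $x$ and $hx$ are far apart. In particular, the stabilizer of $x$ in $N$ is $G_x$.\qed
\end{corollary}

\section{Free products from spinning families}\label{sec:free}

We now construct a tree for the whole of $N$. No countability assumption is needed.

\subsection{A free module of directions}

\begin{lemma}\label{lem:one}
Let $x\ne y$ and $I(x,y)=\emptyset$. Then each $N$-orbit contains at most one point $c\ne x,y$ such that $x\not\equiv_cy$.
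\end{lemma}

\begin{proof}
Let $c$ be such a point and let $w\ne c$. Then $c$ is within $d_w$-distance $\theta$ of a point of $\{x,y\}\sm\{w\}$, since otherwise (P2+) would give $x\equiv_cw\equiv_cy$.

Suppose that $c'\ne c$ is another such point in the same orbit. By the previous paragraph, $d_w(c,c')\le3\theta$ for all $w\ne c,c'$, and $d_w(c,c')\le2\theta$ if $w\in\{x,y\}$. On the other hand, $c$ and $c'$ are far apart by Corollary~\ref{cor:green}. As $L\ge3\theta$, there must be a line $c,w,w',c'$ with both angles greater than $2\theta$, and $w,w'\notin\{x,y\}$.

We may assume that $d_w(c,x)\le\theta$. Then $d_w(x,w')>\theta$, so $x\equiv_{w'}w\equiv_{w'}c$. It follows that
\[
2\theta<d_{w'}(c,c')=d_{w'}(x,c').
\]
This is impossible, because $d_{w'}(x,y)\le\theta$ and $c'$ is within $d_{w'}$-distance $\theta$ of $x$ or $y$.
\end{proof}

Let $E$ be the set of pairs $(c,\xi)$, where $c\in\cY$ and $\xi$ is a direction at $c$. The group $N$ acts freely on $E$. Indeed, an element $h$ fixing $(c,[x]_c)$ lies in $G_c$ by Corollary~\ref{cor:green} and satisfies $d_c(x,hx)\le\theta$, so it is trivial.

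Regard the power set of $E$ as an $\F_2N$-module, with symmetric difference as addition. For $B\subset E$ put $\|B\|=\sup_{e\in E}|B\cap Ne|$, and let $M$ be the submodule of all $B$ with $\|B\|<\infty$. For $x\in\cY$ put
\[
\Phi(x)=\{(c,[x]_c)\mid c\ne x\}\subset E.
\]
The map $\Phi$ is equivariant. If $I(x,y)=\emptyset$, then $\|\Phi(x)+\Phi(y)\|\le4$ by Lemma~\ref{lem:one}. By Lemma~\ref{lem:line}(c), all the sets $\Phi(x)$ therefore lie in a single coset of $M$, and this coset is $N$-invariant.

\begin{lemma}\label{lem:module}
The $\F_2N$-module $M$ is free.
\end{lemma}

\begin{proof}
Well-order the sets $B\subset E$ with $\|B\|\le1$ as $(B_\alpha)$. Let $M_\alpha$ be the submodule of sets covered by finitely many translates of sets $B_\beta$ with $\beta<\alpha$. The $M_\alpha$ form a chain that starts at $0$, is continuous at limit ordinals, and has union $M$. So it is enough to prove that each quotient $M_{\alpha+1}/M_\alpha$ is free.

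Let $U_\alpha$ be the $\F_2$-vector space of subsets of $B_\alpha$, modulo those that lie in $M_\alpha$. The natural map $\F_2N\otimes_{\F_2}U_\alpha\to M_{\alpha+1}/M_\alpha$ is onto. The translates $gB_\alpha$, $g\in N$, are pairwise disjoint, and $M_\alpha$ is closed under passing to subsets. Hence if a finite sum $\sum_ggD_g$ with $D_g\subset B_\alpha$ lies in $M_\alpha$, then every $D_g$ does. So the map is also injective.
\end{proof}

\subsection{The tree}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:module} and Theorem~\ref{thm:DD}, the group $N$ acts on a tree $T$ whose vertex set is the coset of $M$ containing $\Phi(\cY)$. Each $G_c$ fixes the vertex $\Phi(c)$.

An element $h$ that translates a line fixes no vertex of $T$. To see this, let $(h^ix)$ be a line. For $0<i<n$, the pair $h^i(x,[hx]_x)$ belongs to $\Phi(h^nx)$ but not to $\Phi(x)$. Hence $\|\Phi(x)+\Phi(h^nx)\|\ge n-1$. But if $h$ fixed $\Phi(x)+B$ with $B\in M$, we would have $\|\Phi(x)+\Phi(h^nx)\|=\|B+h^nB\|\le2\|B\|$ for all $n$.

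For each $c$ with $G_c\ne\{1\}$, let $T_c$ be the union of the fixed subtrees of the nontrivial elements of $G_c$. All of these contain $\Phi(c)$, so $T_c$ is a subtree. The subtrees $T_c$ are pairwise disjoint. Indeed, let $a\ne b$, let $g\in G_a$ and $g'\in G_b$ be nontrivial, and put $h=gg'$. Define $x_{2i}=h^ia$ and $x_{2i+1}=h^igb$. The numbers $d_{x_j}(x_{j-1},x_{j+1})$ are alternately $d_a(b,gb)$ and $d_b(a,g'a)$, and both exceed $L$. So $h$ translates a line, and $g$ and $g'$ have no common fixed vertex.

Collapse each $T_c$ to a point. By Corollary~\ref{cor:green}, a nontrivial element that fixes a vertex of $T$ lies in some $G_c$, and its fixed subtree is then contained in $T_c$. So in the collapsed tree all edge stabilizers are trivial, as are the stabilizers of the vertices not coming from a $T_c$. The stabilizer of the vertex $T_c$ is the stabilizer of $c$, which is $G_c$. Bass--Serre theory now expresses $N$ as the free product of groups $G_c$, with one $c$ from each orbit on which $G_c$ is nontrivial. We complete $\cO$ with an arbitrary point of each remaining orbit.
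\end{proof}

\section{Free products from the original projection axioms}\label{sec:weak}

In this section we assume only (P1), (P2) and (P3), and the family is $11\theta$-spinning. We prove the following statement, which contains the first assertion of Theorem~\ref{thm:weak}.

\begin{prop}\label{prop:weak}
We have $N=\fp_{c\in\cO}G_c$ for a set $\cO$ of representatives of the $N$-orbits. Each element of $N$ lies in some $G_c$ or translates a line.
\end{prop}

Write $\diam_uV$ for the $d_u$-diameter of $V\sm\{u\}$.

\begin{defn}
Let $\emptyset\ne\cO\subset V\subset\cY$, and put $H=\la G_c\mid c\in\cO\ra$ and $W=H\cO$. The pair $(\cO,V)$ is a \emph{coarse windmill} if $V$ is $H$-invariant and the following hold.
\begin{enumerate}
\item[(C1)] $H=\fp_{c\in\cO}G_c$, each element of $H$ lies in some $G_c$ with $c\in\cY$ or translates a line, and $H$ acts freely on $\cY\sm W$.
\item[(C2)] $\diam_uV\le6\theta$ for $u\notin V$, and $\diam_uV\le8\theta$ for $u\in V\sm W$.
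\end{enumerate}
\end{defn}

There are two ways to enlarge a coarse windmill.

\begin{lemma}\label{lem:hull}
Let $(\cO,V)$ be a coarse windmill, and let $Z$ be a set of representatives of the $H$-orbits in $V\sm W$. Put
\[
H'=\la G_c\mid c\in\cO\cup Z\ra,\qquad\overline V=V\cup\{x\mid\diam_xV>2\theta\},\qquad V'=H'\overline V.
\]
Then $(\cO\cup Z,V')$ is a coarse windmill.
\end{lemma}

\begin{proof}
Let $T$ be the Bass--Serre tree of $H*(\fp_{z\in Z}G_z)$ whose quotient is a star centered at $H$. It has blocks $b=gH$ and, for each $z\in Z$, hinges $t=gG_z$. Put $V_b=gV$, $\overline V_b=g\overline V$ and $z_t=gz$. Since $H$ acts freely on $V\sm W$, distinct hinges adjacent to $b$ give distinct points of $V_b$. We first observe that
\begin{equation}\label{eq:hull}
\text{if }x\in\overline V_b\text{ and }c\ne x,\text{ then }d_c(x,y)\le\theta\text{ for some }y\in V_b\sm\{c\}.
\end{equation}
If $x\in V_b$, take $y=x$. Otherwise $\diam_xV_b>2\theta$, so $x\in I(c,y)$ for some $y\in V_b$, and (P2) applies.

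For adjacent $t$ and $b$, let $P(t,b)$ be the set of points other than $z_t$ that are within $d_{z_t}$-distance $\theta$ of a point of $V_b\sm\{z_t\}$. It contains $\overline V_b\sm\{z_t\}$ by \eqref{eq:hull}. If $b'\ne b$ is also adjacent to $t$, then a nontrivial element of $G_{z_t}$ takes $V_b$ to $V_{b'}$. By (C2),
\begin{equation}\label{eq:gap}
d_{z_t}(x,y)>11\theta-8\theta-2\theta=\theta\qquad\text{for all }x\in P(t,b)\text{ and }y\in P(t,b').
\end{equation}
If $b,t,b',t'$ is a reduced path, then taking $y=z_{t'}$ and using (P2) gives $P(t,b)\subset P(t',b')$. Hence, along a reduced path $b_0,t_1,\dots,t_r,b_r$ with $r\ge1$ and $z_i=z_{t_i}$,
\begin{equation}\label{eq:cpath}
x,z_1,\dots,z_r,y\ \text{ is a line for all }x\in P(t_1,b_0)\text{ and }y\in P(t_r,b_r).
\end{equation}
Indeed, the terms before $z_j$ lie in $P(t_j,b_{j-1})$, and the terms after it lie in $P(t_j,b_j)$. As in Proposition~\ref{prop:step}(a), with any $o\in W$, it follows that $H'$ is the required free product and that its elements acting hyperbolically on $T$ translate lines.

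Let $u\notin W'=H'(\cO\cup Z)=H'V$. Direct the edge $\{t,b\}$ toward $b$ if $u\in P(t,b)$, and toward $t$ otherwise. Each hinge has at most one outgoing edge by \eqref{eq:gap} and (P1). If $b\to t$, then $z_t$ is between $u$ and every point of $V_b\sm\{z_t\}$. By (P2), all other hinges adjacent to $b$ then point to $b$, and
\begin{equation}\label{eq:behind}
d_u(z_t,y)\le\theta\qquad\text{for all }y\in V_b.
\end{equation}
No directed path continues forever, by \eqref{eq:cpath} and (P3). So there is a sink $s(u)$. An element of $H'$ that fixes $u$ also fixes $s(u)$. As vertex stabilizers of $T$ act freely outside $W'$, such an element is trivial. This proves (C1).

Let $x\in V'\sm\{u\}$. We claim that $d_u(x,y)\le\theta$ for some $y\in V_b$, where $b$ is a block equal or adjacent to $s(u)$. Choose $b_0$ with $x\in\overline V_{b_0}$ as close to $s(u)$ as possible. If $b_0$ is equal or adjacent to $s(u)$, use \eqref{eq:hull}. Otherwise follow the directed path from $b_0$ to such a block $b_r$. Then $x\ne z_1$, so $x,z_1,\dots,z_r,u$ is a line by \eqref{eq:cpath}. By (P2) we can take $y=z_r$.

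If $s(u)$ is a hinge, the claim and \eqref{eq:behind} give $\diam_uV'\le4\theta$. If $s(u)$ is a block $b$, the claim gives $\diam_uV'\le\diam_uV_b+2\theta$. This is at most $8\theta$ because $u\notin V_b$, and it is at most $4\theta$ if $u\notin V'$. This proves (C2).
\end{proof}

\begin{lemma}\label{lem:seed}
Let $(\cO,W)$ be a coarse windmill with $W=H\cO\ne\cY$. Suppose that $\diam_uW\le2\theta$ for all $u\notin W$. Then $(\cO,W\cup Hv)$ is a coarse windmill for some $v\notin W$.
\end{lemma}

\begin{proof}
For distinct $u,v\notin W$, write $u\prec v$ if $d_u(w,v)>2\theta$ for all $w\in W$ and $d_u(w,v)>3\theta$ for some $w\in W$. This relation is $H$-invariant.

Suppose that $v_0\succ v_1\succ\cdots$. By (P2), $d_{v_j}(v_{j+1},w)\le\theta$ for all $w\in W$, and so $d_{v_j}(v_{j-1},v_{j+1})>2\theta$ for $j\ge1$. We show by induction on $j>i$ that $v_j\ne v_i$ and $d_{v_j}(v_i,v_{j-1})\le\theta$. For $j=i+1$ this follows from (P1). If it holds for $j$, then $v_j\in I(v_i,v_{j+1})$, and (P2) gives it for $j+1$. Thus the $v_j$ with $j\ge1$ are distinct points of $I(v_0,w)$, for any fixed $w\in W$. This contradicts (P3).

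So there is a $\prec$-minimal point $v$. Let $u\notin W$. With respect to $d_u$, each point of $(W\cup Hv)\sm\{u\}$ is within $2\theta$ of some point of $W$ or within $3\theta$ of every point of $W$. Since $\diam_uW\le2\theta$, any two such points are within $6\theta$ of each other.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
For any $o\in\cY$, the pair $(\{o\},\{o\})$ is a coarse windmill. The union of a chain of coarse windmills, ordered by inclusion in both entries, is a coarse windmill. By Zorn's lemma there is a maximal one, $(\cO,V)$. Lemma~\ref{lem:hull} shows that $W=V=\overline V$, and Lemma~\ref{lem:seed} then shows that $W=\cY$. So $H=N$, and $\cO$ meets every orbit. Distinct nontrivial factors of a free product are not conjugate. Hence $\cO$ can meet an orbit more than once only if the corresponding groups are trivial, and in that case we discard the extra points.
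\end{proof}

\section{Free products from rotating families}\label{sec:rot}

The idea of turning a rotating family into a spinning family, with a spinning constant that grows exponentially in the separation, is \cite[Theorem 1.4]{BDDKPS}. There the projections take values in spheres around the apices. We use Gromov products instead.

\begin{prop}\label{prop:rot}
Let $\{G_c\}_{c\in C}$ be a $\rho$-separated, $\kappa$-rotating family on a $\delta$-hyperbolic space. Let $j\ge0$ be an integer, put $r=\kappa+j\delta$, and suppose that $\eta=\rho-2r-2\delta$ is positive. Then $C$ carries $G$-invariant projection data satisfying \textup{(P1), (P2)} and \textup{(P3)} with $\theta=1$, for which the family is $2^j$-spinning. Moreover,
\begin{equation}\label{eq:count}
|I(x,y)|\le1+\frac{d(x,y)+r}{\eta}.
\end{equation}
\end{prop}

\begin{proof}
Let $d_c$ be the path metric of the graph on $C\sm\{c\}$ in which distinct points $x,y$ are adjacent when $(x|y)_c>r$. Axiom (P1) is clear. If $c\in I(x,y)$, then $(x|y)_c\le r$. Hence $(c|y)_x=d(x,c)-(x|y)_c\ge\rho-r>r$, which gives (P2).

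Let $c,c'\in I(x,y)$ be distinct. Inequality \eqref{eq:hyp} can be rewritten as
\[
d(c,c')+d(x,y)\le\max\{d(x,c)+d(c',y),\ d(x,c')+d(c,y)\}+2\delta.
\]
We have $d(c,y)\le d(x,y)-d(x,c)+2r$, and likewise for $c'$. Substituting gives $|d(x,c)-d(x,c')|\ge\eta$. Also, $d(x,c)=(x|y)_c+(c|y)_x\le r+d(x,y)$. This proves \eqref{eq:count}, and hence (P3).

Finally, if $d_c(x,y)\le2^j$, then repeatedly bisecting a path and applying \eqref{eq:hyp} gives $(x|y)_c>r-j\delta=\kappa$. Hence $d_c(x,gx)>2^j$ for every nontrivial $g\in G_c$.
\end{proof}

If $\rho>2\kappa+10\delta$, we may take $j=4$. The family is then $16$-spinning with $\theta=1$, and Proposition~\ref{prop:weak} gives the free product decomposition in Theorem~\ref{thm:rot}.

\section{Loxodromic elements}\label{sec:lox}

An isometry $h$ is \emph{loxodromic} if $d(x,h^nx)$ grows linearly in $n$. By Corollary~\ref{cor:green} and Proposition~\ref{prop:weak}, it remains in both settings to consider an element $h\in N$ for which some orbit $(h^ix)$ is a line.

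In the setting of Theorem~\ref{thm:rot}, we have $|I(x,h^nx)|\ge n-1$. So $h$ is loxodromic on $X$ by \eqref{eq:count}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Here $L\ge K+\theta\ge3\theta$. By Corollary~\ref{cor:green} there is a point $w$ with $d_w(x,hx)>L-\theta\ge K$. Inserting the points $w_i=h^iw$ in the line $(h^ix)$ shows that $(w_i)$ is a line with all angles greater than $K$.

Say that a point $y\ne w_j$ is \emph{behind} $w_j$ if $y\equiv_{w_j}w_{j-1}$, and \emph{ahead of} $w_j$ if $y\equiv_{w_j}w_{j+1}$. Since $K\ge2\theta$, for any $y$ we have $w_{j+1}\in\{y\}\cup I(y,w_j)\cup I(y,w_{j+2})$. So every point is ahead of $w_j$ or behind $w_{j+2}$.

If $y$ is behind $w_j$ and $y'$ is ahead of $w_j$, then $d_{w_j}(y,y')>K$. Therefore all neighbors in $\cP_K$ of a point behind $w_j$ are behind $w_{j+2}$. As $w_0$ is behind $w_1$, a vertex at distance $n$ from $w_0$ is behind $w_{2n+1}$. The point $w_m$ is behind $w_j$ only if $j>m$. Hence $d_{\cP_K}(w,h^mw)\ge m/2$ for all $m\ge0$.
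\end{proof}

\section{Lower bounds}\label{sec:ex}

We finish with the examples that complete the proofs of Theorems~\ref{thm:main}, \ref{thm:weak} and~\ref{thm:rot}. In the first two $\theta=1$; other positive values are obtained by scaling.

\subsection{The strong axioms}

Let $k\ge3$, and let $Q$ be the square complex that tiles the plane with $2k$ squares at each vertex. It is a CAT(0) square complex, and it is combinatorially a regular tiling of $\Hy^2$. Its group of orientation-preserving automorphisms is the cocompact triangle group
\[
G=\la\alpha,\beta\mid\alpha^{2k},\beta^4,(\alpha\beta)^2\ra,
\]
where $\alpha$ rotates about a vertex. Let $\cY$ be the vertex set, and number the edges at each vertex counterclockwise by $\Z/2k$.

For $x\ne c$, let $\Sigma_c(x)$ be the set of edges at $c$ that begin a geodesic edge path to $x$. These are the edges at $c$ whose hyperplanes separate $c$ from $x$. Any two of them span a square, so $\Sigma_c(x)$ has the form $\{e\}$ or $\{e,e+1\}$. Put $\pi_c(x)=e$, and let $d_c(x,y)$ be the distance from $\pi_c(x)$ to $\pi_c(y)$ in the cycle $\Z/2k$.

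\begin{lemma}
These data satisfy the strong projection axioms with $\theta=1$.
\end{lemma}

\begin{proof}
Axiom (P1) is clear. Suppose that $d_c(x,y)\ge2$. Then $\Sigma_c(x)$ and $\Sigma_c(y)$ are disjoint, so $c$ is the median of $x,c,y$. That is, $c$ lies on a geodesic edge path $\gamma$ from $x$ to $y$. This gives (P3), and it shows that $\Sigma_x(c)\subset\Sigma_x(y)$.

For (P2+) we show that $\pi_x(c)=\pi_x(y)$. If not, then $\Sigma_x(c)=\{a+1\}$ and $\Sigma_x(y)=\{a,a+1\}$ for some edge $a$. The hyperplane dual to $a$ separates $y$ from both $x$ and $c$. The squares along this hyperplane form a strip whose two boundary lines are convex. Hence $\gamma$ follows one of these lines from $x$ until it crosses the strip, and this part of $\gamma$ includes $c$. The strip is on the right of $\gamma$. Let $e$ be the edge of $\gamma$ at $c$ that points back toward $x$. Then $\Sigma_c(x)=\{e\}$ by convexity, and the edge at $c$ that crosses the strip is $e+1$. So $e+1\in\Sigma_c(y)$, and $d_c(x,y)\le1$, a contradiction.
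\end{proof}

Let $G_c$ be generated by the half-turn $\tau_c$ about $c$. Then $d_c(x,\tau_cx)=k$ for all $x\ne c$, so the family is $L$-spinning for every $L<k$.

If $k=3$, then $G/N=\la\alpha,\beta\mid\alpha^3,\beta^4,(\alpha\beta)^2\ra$ is the rotation group of the cube. So $N$ is a cocompact Fuchsian group. It is one-ended, and hence is not a free product of groups of order two. Thus the bound in Theorem~\ref{thm:main}(1) is optimal.

Now let $k\ge3$ be arbitrary and put $K=k-1$. Let $(x_i)_{i\in\Z}$ be an edge path that, whenever it enters a vertex along the edge $e$, leaves along the edge $e+k-1$. It is a line with all angles equal to $K$, and some $g\in G$ satisfies $gx_i=x_{i+1}$ for all $i$. The element $\tau_{x_1}g$ takes the oriented edge $x_0x_1$ to the next edge around a square, so it has order $4$. Hence $g^4\in N$. This element has infinite order, so it lies in no $G_c$.

We claim that $d_c(x_i,x_j)\le K$ for all $i<j$ and $c\ne x_i,x_j$. This is clear if $c$ is on the path. Suppose that $c$ is not on the path and that $d_c(x_i,x_j)>2$, with $j-i$ minimal. Since $c$ lies on a geodesic from $x_i$ to $x_j$, there is an index $l$ with $i<l<j$. Then $c\in I(x_i,x_l)\cup I(x_l,x_j)$. Inserting $c$ in the line $x_i,x_l,x_j$ shows that $d_c(x_i,x_l)$ or $d_c(x_l,x_j)$ equals $d_c(x_i,x_j)$, contrary to minimality. So the $x_i$ are pairwise adjacent in $\cP_K$, and $g^4$ has a bounded orbit. Thus the bound in Theorem~\ref{thm:main}(2) is optimal.

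\subsection{The original axioms}

The rhombicuboctahedron has $24$ vertices, each lying in one triangle and three squares. Remove the vertices from its surface, pass to the universal cover, and restore the vertices. The result is a complex of polygons whose dual graph is a tree, so every edge divides it into two sides. Let $\cY$ be its vertex set. The deck group $G$ is free of rank $23$, and it is generated by the vertex stabilizers $G_c\cong\Z$.

For distinct $x,c,y\in\cY$, call $c$ a \emph{middle} of $x$ and $y$ in either of two cases: some edge at $c$ has $x$ and $y$ strictly on opposite sides, or $x,c,y$ are consecutive vertices of a square. Among any three vertices, at most one is a middle of the other two. This is because edges do not cross, and no edge strictly separates two vertices of a face. Also, each pair has only finitely many middles. Let $d_c$ be the path metric of the graph on $\cY\sm\{c\}$ in which distinct points $x,y$ are adjacent unless $c$ is a middle of them. Then (P1), (P2) and (P3) hold with $\theta=1$.

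List the vertices joined to $c$ by an edge in order as $(y_i)_{i\in\Z}$. A generator $g$ of $G_c$ takes $y_i$ to $y_{i+4}$. Any path in the graph defining $d_c$ from one side of the edge $cy_i$ to the other must pass through $y_i$. Moreover, $d_c(y_i,y_{i+1})$ is at least $1$ across a triangle and at least $2$ across a square. So $d_c(y_i,g^ny_i)\ge7$ for $n\ge1$. Any other vertex $x\ne c$ lies strictly between two consecutive edges at $c$, say $cy_0$ and $cy_1$. A path from $x$ to $g^nx$ then passes through $y_1,\dots,y_4$, and so has length at least $1+5+1=7$.

The family is therefore $L$-spinning for every $L<7$. But $N=G$ is free of rank $23$ and has $24$ orbits in $\cY$, so it is not the free product of the $G_c$ over a set of orbit representatives. This completes the proof of Theorem~\ref{thm:weak}.

\subsection{Rotating families}

The plane $\Hy^2$ satisfies \eqref{eq:hyp} with $\delta=\log2$ \cite{NS}. For $n\ge2$, tile it by equilateral triangles with $5n$ triangles at each vertex. Let $C$ be the vertex set, let $G$ be the $(2,3,5n)$ triangle group preserving the tiling, and let $G_c$ be the group of order $n$ of rotations about $c$. The separation $\rho$ is the edge length, which satisfies
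\[
\cosh\frac\rho2=\frac1{2\sin(\pi/5n)}.
\]
Put $\kappa=-\log\sin(\pi/n)$. For nontrivial $g\in G_c$ and any $x$,
\[
\sinh\frac{d(x,gx)}2\ge e^{-\kappa}\sinh d(x,c)\ge\sinh\bigl(d(x,c)-\kappa\bigr).
\]
So the family is $\kappa$-rotating. The quotient $G/N$ is the finite $(2,3,5)$ triangle group. Hence $N$ is one-ended, and it is not a free product of finite groups.

As $n\to\infty$, we have $\kappa\to\infty$ and $\rho-2\kappa\to2\log5=(2\log_25)\delta$. Thus a hypothesis $\rho>a\kappa+b\delta$ does not force a free product if $a<2$, or if $a=2$ and $b<2\log_25$. This completes the proof of Theorem~\ref{thm:rot}.

\end{document}
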